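# A short proof of the Host–Kra–Maass structure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Host, Kra and Maass characterized inverse limits of minimal nilsystems by a uniqueness property of their dynamical cubes. Earlier proofs rest on either the Host–Kra ergodic structure theorem or the structure theory of nilspaces. We give a direct proof that uses neither. Both of its main steps reduce to the Gottschalk–Hedlund theorem on bounded Birkhoff sums.

## 1. Introduction

A *system* is a compact metric space $X$ with a homeomorphism $T$. It is *transitive* if some orbit is dense. Elements $c=(c_\omega)$ of $X^{[k]}=X^{\{0,1\}^k}$ are called *configurations*. The set $Q^k(X)$ of *$k$-cubes* is the closure of
$$\{(T^{n\cdot\omega}x)_{\omega\in\{0,1\}^k} : x\in X,\ n\in\mathbb Z^k\}.$$
An *$s$-step nilsystem* is a space $G/\Gamma$ on which $T$ is left multiplication by an element of $G$. Here $G$ is a nilpotent Lie group of class at most $s$, not necessarily connected, and $\Gamma$ is a discrete cocompact subgroup.

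**Theorem 1** (Host–Kra–Maass [HKM, Theorem 1.2], with $d=s+1$). *Let $X$ be a transitive system and let $s\ge1$. The following are equivalent.*

1. *Two elements of $Q^{s+1}(X)$ that agree at all but one vertex are equal.*
2. *If $(x,y,\dots,y)\in Q^{s+1}(X)$, then $x=y$.*
3. *$X$ is an inverse limit of minimal $s$-step nilsystems.*

### Earlier proofs

The difficult implication is (2)⇒(3). The case $s=2$ is due to Host and Maass [HM]. I know of two proofs of the general case.

The original proof [HKM] applies the ergodic structure theorem of [HK1]. It then uses dual functions to make the resulting measurable isomorphism continuous.

The topological proof is due to Gutman, Manners and Varjú [GMV1–3], building on Antolín Camarena and Szegedy [ACS]. It starts from the fact that dynamical cubes form a nilspace (see [GGY]). It then uses the weak structure theorem, a theory of cocycles on cube spaces, and the inverse limit theorem for nilspaces. It also covers more general acting groups.

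More recently, Bihlmaier and Ruoff [BR] gave a categorical proof of the weak structure theorem. Van Den Eeckhaut and Jamneshan [EJ] completed Tao's derivation of the ergodic structure theorem from the inverse theorem for the Gowers norms. These works give new routes to ingredients of the two proofs.

### What is new

We prove all of Theorem 1 from the classical facts listed below. The outline comes from [HK1, ACS, GMV1–3]: split off a compact abelian group, descend to a finite-dimensional base, and lift small translations of the base.

The new contribution is the treatment of the last two steps (Propositions 8 and 10), where the difficulty lies. In each, we restrict the obstruction to orbits, where it becomes an iterated Birkhoff sum of a single function. The elementary Lemma 6 then removes it. That lemma replaces the cocycle theory of nilspaces.

The proof needs no corner completion, fibrations, measures on cube spaces, or uniformity seminorms. The implication (2)⇒(3) uses no theorem about nilsystems. Sections 2, 3 and 7 give short proofs of known facts, so that no result about cubes is quoted.

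### Classical facts used

Two points are *proximal* if $\inf_n\operatorname{dist}(T^nx,T^ny)=0$. A system is *distal* if distinct points are never proximal. The same definitions apply to group actions.

* **(F1)** (Auslander, Ellis; see [Aus].) Every point of a system is proximal to a point whose orbit closure is minimal. In a distal group action on a compact metric space, every orbit closure is minimal.
* **(F2)** (Gottschalk–Hedlund [GH, Theorem 14.11].) On a minimal system, a continuous real function with uniformly bounded Birkhoff sums equals $f-f\circ T$ for some continuous $f$.
* **(F3)** (Iwasawa [Iw], Gleason [Gl].) If $A$ is a compact normal subgroup of a Hausdorff topological group $H$, and $A$ and $H/A$ are Lie groups, then $H$ is a Lie group.
* **(F4)** (Malcev; see [HK3, Chapter 10].) If $\Gamma$ is discrete and cocompact in a nilpotent Lie group $G$, then each term $G_j$ of the lower central series is closed, and $\Gamma\cap G_j$ is cocompact in $G_j$. This is used only for (3)⇒(1).

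We also use the existence of invariant measures and textbook facts about compact abelian groups and transitive actions of Lie groups. Groups of homeomorphisms carry the uniform topology, which is second countable.

## 2. Cubes

Write $x^{[k]}$ for the constant configuration. Write $c[y]$ for $c$ with its value at the vertex $0$ replaced by $y$.

A *face* of codimension $r$ of $\{0,1\}^k$ is obtained by fixing $r$ coordinates, and a *facet* has codimension one. Given a direction $j$, we write $c=(u,v)$, where $u$ and $v$ are the restrictions to $\omega_j=0$ and $\omega_j=1$. For $g:X\to X$ and $F\subset\{0,1\}^k$, the map $g^F$ applies $g$ at the vertices in $F$ and leaves the others unchanged. A map *preserves* a set if it maps that set onto itself.

Let $\mathcal T_k$ be the group generated by the maps $T^F$ with $F$ a facet. It consists of the maps $(T^{m+n\cdot\omega})_\omega$. The following facts are immediate from the definition of cubes.

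* $Q^k(X)$ is preserved by $\mathcal T_k$ and by the symmetries of $\{0,1\}^k$.
* Faces of cubes are cubes, and $(u,u)$ is a cube whenever $u$ is.
* A factor map $X\to Y$ sends $Q^k(X)$ onto $Q^k(Y)$.

For $s\ge0$, say that $X$ has *order $s$* if it is transitive and satisfies (2). Order $s$ implies order $s+1$, and a system of order $0$ is a point.

Lemma 2 and Lemma 3(a),(b) follow [HKM]. The deduction of Lemma 3(c) from gluing follows [GMV1].

**Lemma 2.** *A system of order $s$ is minimal and distal.*

*Proof.* Let $x$ be proximal to a point $y$ with minimal orbit closure. The orbit closure of $(x,y)$ contains some $(z,z)$ with $z$ in the orbit closure of $y$, so it contains $(y,y)$. Choose $n_i$ with $T^{n_i}x\to y$ and $T^{n_i}y\to y$.

Start with $x^{[s+1]}$. For $j=1,\dots,s+1$ in turn, apply $T^{n_i}$ on the facet $\omega_j=1$ and let $i\to\infty$. The result is the cube $(x,y,\dots,y)$, so $x=y$.

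By (F1), every orbit closure is therefore minimal. Hence $X$ is minimal, and the argument applies to every proximal pair. ∎

**Lemma 3.** *Let $X$ be minimal and distal, and let $k\ge1$.*

* **(a)** *$Q^k(X)$ is minimal under $\mathcal T_k$. Hence a homeomorphism of $X^{[k]}$ that commutes with $\mathcal T_k$ and takes some cube to a cube preserves $Q^k(X)$. The same holds for every factor of $X$.*
* **(b)** *(Gluing.) If $(u,v)$ and $(v,w)$ are $k$-cubes, so is $(u,w)$.*
* **(c)** *(Replacement.) If $c$ is a $k$-cube with $c_0=x$, then $c[y]$ is a cube if and only if $x^{[k]}[y]$ is.*

*Proof.* (a) The group $\mathcal T_k$ acts distally on $X^{[k]}$, and $Q^k(X)$ is the orbit closure of any constant configuration. Apply (F1). Minimality passes to factors, and two minimal sets that meet are equal.

(b) By (a), there are $(U_i,V_i)\in\mathcal T_k$ such that $(U_iu,V_iv)$ tends to a constant configuration. Along a subsequence, $(U_iu,V_iw)$ and $(V_iv,V_iw)$ then converge to the same limit. This limit is a cube, because $(V_i,V_i)\in\mathcal T_k$. So the orbit closure of $(u,w)$ meets $Q^k(X)$. It is minimal by (F1), so it equals $Q^k(X)$.

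(c) Write $c=(u,v)$. Both $(u,v)$ and $(v,u)$ are cubes, so by (b), $(u[y],v)$ is a cube if and only if $(u[y],u)$ is. We may therefore replace $c$ by $(u,u)$. Doing this in each direction in turn replaces $c$ by $x^{[k]}$. ∎

Lemma 2, Lemma 3(c) and symmetry give (2)⇒(1). The converse holds because constant configurations are cubes.

## 3. Splitting off a compact abelian group

**Definition.** For $s\ge1$, an *$s$-layer* is a system $X$ of order $s$ together with a compact group $A$ of homeomorphisms commuting with $T$, such that

* $x^{[s]}[ax]$ is a cube for all $a\in A$ and $x\in X$, and
* the *base* $Y=X/A$ has order $s-1$.

We write $\pi:X\to Y$ for the quotient map. By minimality, $A$ acts freely.

**Lemma 4.** *Every system $X$ of order $s\ge1$ is an $s$-layer for some group $A$.*

*Proof.* Write $x\sim y$ if $x^{[s]}[y]$ is a cube. This relation is closed and reflexive. If $x\sim y$, then replacement applied to $x^{[s]}[y]$ shows that $x\sim z$ if and only if $y\sim z$. So $\sim$ is an equivalence relation.

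Let $A$ be the monoid of continuous maps $a:X\to X$ that commute with $T$ and satisfy $z\sim az$ for all $z$. By minimality, an element of $A$ is determined by its value at one point.

Given $x\sim y$, consider the set
$$\{(z,w): (z^{[s]}[w],\,x^{[s]}[y])\in Q^{s+1}(X)\}.$$
It is closed, is invariant under $T\times T$, and contains $(x,y)$. By minimality every $z$ occurs, and by (1) each $z$ determines $w$. So this set is the graph of an element $a_{x,y}\in A$ taking $x$ to $y$.

It follows that $A$ is a group whose orbits are the equivalence classes. For fixed $x$, the map $(y,z)\mapsto a_{x,y}z$ has closed graph, so it is continuous. Thus $A$ is a continuous image of the class of $x$, and is compact.

Finally, lift a cube $y^{[s]}[y']$ of $X/A$ to a cube of $X$. By replacement we may change each vertex within its class. This gives a cube $x^{[s]}[x']$ with $\pi x=y$ and $\pi x'=y'$. Hence $y=y'$, and $X/A$ has order $s-1$. ∎

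For an $s$-layer, put
$$C^k=\{c\in X^{[k]}:\pi c\in Q^k(Y)\}=A^{[k]}\cdot Q^k(X).$$
For $I\subset\{1,\dots,k\}$, let $F_I$ be the face $\{\omega:\omega_i=1\text{ for all }i\in I\}$.

**Lemma 5.** *In an $s$-layer, $A$ is abelian. Write it additively, and put $\partial a=\sum_\omega(-1)^{|\omega|}a_\omega$ for $a\in A^{[k]}$, where $|\omega|=\sum_i\omega_i$.*

* **(a)** *There is a continuous map $\theta:C^{s+1}\to A$ with zero set $Q^{s+1}(X)$ such that $\theta(a\cdot c)=\partial a+\theta(c)$.*
* **(b)** *If $(u,v),(v,w)\in C^{s+1}$, then $\theta(u,w)=\theta(u,v)+\theta(v,w)$.*
* **(c)** *An element of $C^k$ is a cube if and only if $\theta$ vanishes on all its $(s+1)$-dimensional faces. In particular, $C^s=Q^s(X)$.*
* **(d)** *If $B\le A$ is closed, then $X/B$ is an $s$-layer with group $A/B$ and base $Y$.*

*Proof.* Let $a\in A$, and let $F$ be a face of codimension at most $s$. Then $a^Fx^{[k]}$ is a cube, since it is obtained from $x^{[s]}[ax]$ by taking a face, duplicating, and applying a symmetry. By Lemma 3(a),
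$$a^F\text{ preserves }Q^k(X)\quad\text{whenever }\operatorname{codim}F\le s.\tag{3.1}$$
Take two edges $F,F'$ of $\{0,1\}^{s+1}$ meeting only at $0$. The commutator $[a^F,b^{F'}]=[a,b]^{\{0\}}$ preserves $Q^{s+1}(X)$. Since $X$ has order $s$, $[a,b]$ is the identity.

(a) Modulo the subgroup generated by the elements $b^F$ with $b\in A$ and $F$ an edge, every $a\in A^{[s+1]}$ is congruent to $(\partial a)^{\{0\}}$. So for a cube $c$, (3.1) and (1) show that $a\cdot c$ is a cube exactly when $\partial a=0$. We may therefore define $\theta(a\cdot c)=\partial a$ for cubes $c$. This is continuous because $A^{[s+1]}\times Q^{s+1}(X)\to C^{s+1}$ is a quotient map.

(b) Gluing in $Y$ gives $(u,w)\in C^{s+1}$. Acting by $A$ on one vertex of $u$, or of $w$, changes both sides equally. So we may assume that both terms on the right vanish, and then the claim is gluing in $X$.

(c) Necessity is clear. For sufficiency, write the configuration as $a\cdot c$ with $c$ a cube. The alternating sum of $a$ vanishes on every face of dimension $s+1$, hence on every larger face. Möbius inversion gives $a=\sum_I b_I^{F_I}$, where $\pm b_I$ is the alternating sum of $a$ on the $|I|$-dimensional face $\{\omega:\omega_i=0\text{ for }i\notin I\}$. Only terms with $|I|\le s$ remain, and (3.1) applies.

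(d) Let $z^{[s+1]}[z']$ be a cube of $X/B$. Projecting to $Y$ shows that $z'=a\cdot z$ for some $a\in A$. A cube of $X$ above it has the form $b\cdot x^{[s+1]}$, with $b_0\in a+B$ and all other $b_\omega\in B$. Since $\partial b=0$, we get $a\in B$. So $X/B$ has order $s$. The remaining conditions are inherited from $X$. ∎

## 4. Two tools

### Iterating the Gottschalk–Hedlund theorem

Let $T$ act on functions by composition, and put
$$\Delta=1-T,\qquad S_n=\frac{1-T^n}{1-T}\quad(n\in\mathbb Z).$$
Thus $S_n$ is a Laurent polynomial in $T$, and $S_n\varphi$ is the $n$th Birkhoff sum of $\varphi$. We have
$$S_{n_1}\cdots S_{n_k}\Delta^k=\prod_{j=1}^k(1-T^{n_j})=\sum_{\omega\in\{0,1\}^k}(-1)^{|\omega|}T^{n\cdot\omega}.\tag{4.1}$$
On $C(Y,\mathbb R^m)$ we use the supremum norm over points and coordinates.

**Lemma 6.** *Let $Y$ be minimal and let $\varphi\in C(Y,\mathbb R^m)$.*

* **(a)** *If $\|S_{n_1}\cdots S_{n_k}\varphi\|\le M$ for all $n\in\mathbb Z^k$, then $\varphi=\Delta^kf$ for a continuous $f$ with $\|f\|\le M$.*
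* **(b)** *If $\Delta^k\varphi=0$, then $\varphi$ is constant.*

*Proof.* We may assume $m=1$.

(a) The case $k=0$ is trivial. For $k\ge1$, take $n_2=\dots=n_k=1$ and apply (F2) to get $\varphi=\Delta\psi$. Normalize $\psi$ to have mean zero for some invariant probability measure.

For any $n_2,\dots,n_k$, the function $\psi'=S_{n_2}\cdots S_{n_k}\psi$ satisfies $\|\psi'-T^{n_1}\psi'\|\le M$ for all $n_1$. By minimality its oscillation is at most $M$. It has mean zero, so $\|\psi'\|\le M$. Apply the induction hypothesis to $\psi$.

(b) Along an orbit, $\varphi$ is a bounded polynomial, hence constant. Orbits are dense. ∎

### Comparing nearby fibres

A *Lie layer* is a layer whose group $A$ is a Lie group. The next lemma is a convenient form of the local triviality of $\pi$.

**Lemma 7.** *In a Lie layer there are $\eta_0>0$ and a continuous $A$-valued function $\delta(x,x')$, defined for $\operatorname{dist}(\pi x,\pi x')\le\eta_0$, such that*
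$$\delta(x,x)=0,\qquad\delta(a\cdot x,a'\cdot x')=\delta(x,x')+a-a'.$$

*Proof.* The group $A$ is a finite product of closed subgroups of the unit circle. It suffices to construct $\chi\circ\delta$ for each coordinate character $\chi$.

For $f\in C(X,\mathbb C)$, the function $\tilde f(x)=\int_Af(a\cdot x)\overline{\chi(a)}\,da$ satisfies $\tilde f(a\cdot x)=\chi(a)\tilde f(x)$. By freeness and Tietze's theorem, it can be made nonzero at any given point. Choose finitely many such functions $\tilde f_i$ with no common zero, and put
$$\kappa(x,x')=\sum_i\tilde f_i(x)\overline{\tilde f_i(x')}.$$
At a pair $(a\cdot x,x)$ we have $\kappa/|\kappa|=\chi(a)$. So if $\eta_0$ is small, then throughout the stated domain $\kappa\ne0$ and $\kappa/|\kappa|$ has a unique nearest point in $\chi(A)$. Take this point as $\chi(\delta(x,x'))$. ∎

**Conventions on small quantities.** Fix a Lie $s$-layer and a function $\delta$, and let $\eta>0$ be a small parameter. We write $o(1)$ for a quantity whose size is bounded by a function of $\eta$ alone that tends to $0$ with $\eta$. In particular, the bound is uniform in all points and integers involved.

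Identify the identity component of $A$ with $\mathbb R^m/\mathbb Z^m$, and identify elements of size $o(1)$ with their small lifts in $\mathbb R^m$. For small $\eta$, an additive relation among boundedly many such elements holds in $A$ if and only if it holds in $\mathbb R^m$.

If $\pi x,\pi x',\pi z$ are within $\eta$ of each other, then
$$\delta(x,x')-\delta(Tx,Tx')=o(1),\qquad \delta(x,z)-\delta(x',z)=\delta(x,x')+o(1),\tag{4.2}$$
$$\delta(x,x')=o(1)\ \Longrightarrow\ \operatorname{dist}(x,x')=o(1).\tag{4.3}$$
If $c,c'\in Q^{s+1}(X)$ and $\operatorname{dist}(\pi c_\omega,\pi c'_\omega)\le\eta$ for all $\omega$, then
$$\sum_\omega(-1)^{|\omega|}\delta(c_\omega,c'_\omega)=o(1).\tag{4.4}$$
Each statement follows by compactness from its exact version at $\eta=0$. For (4.4), the exact version is Lemma 5(a).

## 5. Descending to finite dimensions

Call a factor map $q:Y\to Y'$ *measured* if there are probability measures $\lambda_t$ on the fibres $q^{-1}(t)$ that depend weak-$*$ continuously on $t\in Y'$ and satisfy $T_*\lambda_t=\lambda_{Tt}$. (Such a family is usually called a relatively invariant measure.)

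A quotient by a compact group commuting with $T$ is measured, using Haar measure. A composition of measured maps is measured, by integrating one family against the other.

**Proposition 8.** *Fix a Lie $s$-layer $\pi:X\to Y$ with group $A$. Let $q:Y\to Y'$ be a measured factor map onto a system of order $s-1$, with fibres of diameter at most $\eta$. If $\eta$ is small enough, there are an $s$-layer $X'$ with group $A$ and base $Y'$, and a measured factor map $p:X\to X'$ with fibres of diameter $o(1)$.*

*Proof.* Let $W=\{(x,x'):q\pi x=q\pi x'\}$, a system under $T\times T$. Throughout, write $y=\pi x$ and $y'=\pi x'$. We correct $\delta$ on $W$ so that its zero set becomes an invariant equivalence relation.

*Step 1: a cohomological equation.* By (4.2), the function $\sigma=\Delta\delta$ on $W$ is $o(1)$, so we regard it as $\mathbb R^m$-valued. It depends only on $(y,y')$. For $n\in\mathbb Z^{s+1}$, put
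$$D_n=S_{n_1}\cdots S_{n_{s+1}}\Delta^s\sigma.$$
By (4.1), the image of $D_n$ in $A$ is
$$\sum_\omega(-1)^{|\omega|}\delta(T^{n\cdot\omega}x,T^{n\cdot\omega}x').$$
So by (4.4), every value of $D_n$ is within $o(1)$ of $\mathbb Z^m$.

Increasing $n_j$ by one changes $D_n$ by $T^{n_j}\prod_{i\ne j}(1-T^{n_i})\sigma$, whose norm is at most $2^s\|\sigma\|=o(1)$. Hence, at each point of $W$, the lattice point nearest to $D_n$ does not depend on $n$. Since $D_0=0$, we conclude that $D_n=o(1)$, uniformly in $n$.

Define the continuous function
$$\rho(y)=\int\sigma(y,t)\,d\lambda_{qy}(t).$$
This averaging commutes with $T$, so $S_{n_1}\cdots S_{n_{s+1}}\Delta^s\rho=o(1)$. Lemma 6(a) gives $\Delta^s\rho=\Delta^{s+1}f$ for a continuous $f=o(1)$. By Lemma 6(b),
$$\rho=\Delta f+\text{constant}.\tag{5.1}$$

*Step 2: correcting $\delta$.* A continuous $A$-valued function $\xi$ whose values lie within $o(1)$ of some $a\in A$ has an average $a+\int(\xi-a)$. This average does not depend on the choice of $a$, and it is additive in $\xi$.

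For $(x,x')\in W$ and $q\pi z=qy$, the difference $\delta(x,z)-\delta(x',z)$ depends on $z$ only through $\pi z$. By (4.2), it lies within $o(1)$ of $\delta(x,x')$. We can therefore define a continuous function $\beta:W\to A$ by
$$\beta(x,x')=\int\bigl(\delta(x,z)-\delta(x',z)\bigr)\,d\lambda_{qy}(\pi z)-f(y)+f(y').$$
Then $\beta=\delta+o(1)$, and
$$\beta(x,x')+\beta(x',x'')=\beta(x,x''),\qquad\beta(a\cdot x,a'\cdot x')=\beta(x,x')+a-a'.$$
Moreover $\beta$ is invariant, because (5.1) gives
$$\Delta\beta(x,x')=\rho(y)-\rho(y')-\Delta f(y)+\Delta f(y')=0.$$

*Step 3: the quotient.* It follows that $\{\beta=0\}$ is a closed equivalence relation, invariant under $T$ and $A$. Let $p:X\to X'$ be the quotient map. Its fibres have diameter $o(1)$ by (4.3). The group $A$ acts freely on $X'$, with quotient $Y'$.

The map $\pi$ sends each fibre of $p$ homeomorphically onto a fibre of $q$. So each fibre of $p$ carries a unique probability measure that projects to the corresponding $\lambda_t$. Uniqueness and compactness make this family equivariant and continuous. Thus $p$ is measured.

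The configurations $z^{[s]}[a\cdot z]$ in $X'$ are images of cubes, hence are cubes. It remains to show that $X'$ has order $s$.

Let $z^{[s+1]}[z']$ be a cube of $X'$. Projecting to $Y'$ gives $z'=a\cdot z$ for some $a\in A$. By Lemma 3(a), $a^{\{0\}}$ preserves $Q^{s+1}(X')$. Hence $z^{[s+1]}[(ja)\cdot z]$ is a cube for every $j\in\mathbb Z$. Lift it to a cube $c$ of $X$, and choose $x\in p^{-1}(z)$. Applying (4.4) to $c$ and $x^{[s+1]}$ gives
$$ja=\sum_\omega(-1)^{|\omega|}\beta(c_\omega,x)=o(1),$$
uniformly in $j$. A Lie group has no small subgroups, so $a=0$ when $\eta$ is small. ∎

A *Lie tower of height $0$* is a point. A *Lie tower of height $s\ge1$* is a Lie $s$-layer whose base is a Lie tower of height $s-1$.

**Proposition 9.** *Every system $X$ of order $s$ is an inverse limit of Lie towers of height $s$.*

*Proof.* We first show, by induction on $s$, that $X$ has measured factor maps onto Lie towers of height $s$ with arbitrarily small fibres. The case $s=0$ is trivial.

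For $s\ge1$, Lemma 4 makes $X$ a layer, with group $A$ and base $Y$. Characters separate the points of $A$, so there are arbitrarily small closed subgroups $B$ with $A/B$ Lie. By Lemma 5(d), $X/B$ is a Lie layer over $Y$. The induction hypothesis for $Y$ and Proposition 8 give measured maps from $X/B$ onto Lie towers of height $s$, with arbitrarily small fibres. Choose first $B$ and then these fibres small enough. By compactness, the composite map from $X$ has fibres as small as we wish.

To arrange these factors in an inverse system, we prove the following.

*Claim. Any factor map $r:X\to Z$ onto a Lie tower is constant on the fibres of every measured factor map $p$ of $X$ whose fibres are small enough.*

We use induction on the height of $Z$, the case of a point being trivial. By the induction hypothesis, if $px=px'$ then $r(x)$ and $r(x')$ have the same image in the base of $Z$. So $r(x)=a(x,x')\cdot r(x')$ for a unique element $a(x,x')$ of the group of $Z$.

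The function $a$ is continuous and invariant, and $a(x,x')+a(x',x'')=a(x,x'')$. It is uniformly small when the fibres of $p$ are small, so we may regard it as $\mathbb R^m$-valued. The function $b(x)=\int a(x,t)\,d\lambda_{px}(t)$ is continuous and invariant, hence constant. Therefore $a(x,x')=b(x)-b(x')=0$, which proves the claim.

We can now choose factor maps $p_i:X\to X_i$ onto Lie towers of height $s$ such that the fibre diameters tend to $0$ and each $p_i$ factors through $p_{i+1}$. They identify $X$ with $\varprojlim X_i$. ∎

## 6. Lie towers are nilsystems

Following [HK2, ACS], call a homeomorphism $g$ of $X$ a *translation* if $g^F$ preserves $Q^k(X)$ for every $k\ge1$ and every facet $F$. The translations form a group containing $T$.

If $X$ has order $s$, this group is nilpotent of class at most $s$. Indeed, let $g$ be the iterated commutator of translations $g_1,\dots,g_{s+1}$. The iterated commutator of the maps $g_j^{\{\omega_j=0\}}$ on $X^{[s+1]}$ is $g^{\{0\}}$. So $x^{[s+1]}[gx]$ is a cube for every $x$, and $g$ is the identity.

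**Proposition 10.** *Every Lie tower $X$ of height $s$ has a Lie group of translations that contains $T$ and acts transitively with discrete stabilizers. In particular, $X$ is a minimal $s$-step nilsystem.*

*Proof.* We use induction on $s$, the case $s=0$ being trivial. Let $A$ and $Y$ be the group and base of $X$, and let $G$ be the group given by the induction hypothesis for $Y$.

Let $H$ be the group of translations of $X$ that commute with $A$ and induce an element of $G$ on $Y$. It contains $T$, and it contains $A$ by (3.1). Let $\Phi:H\to G$ be the natural continuous homomorphism.

*Step 1: $\Phi$ is open.* Suppose that $g\in G$ moves every point by at most $\eta$. We find a lift $h\in H$ that moves every point by $o(1)$.

Let $h_0x$ be the unique point above $g\pi x$ with $\delta(h_0x,x)=0$. The map $h_0$ has closed graph, commutes with $A$ and covers $g$, so it is a homeomorphism. By (4.3), it moves points by $o(1)$.

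For $c\in Q^s(X)$ we have $(h_0c,c)\in C^{s+1}$, because $g$ is a translation. For $n\in\mathbb Z^s$, define
$$r_n(\pi x)=\theta(h_0c,c),\qquad\text{where }c=(T^{n\cdot\omega}x)_{\omega\in\{0,1\}^s}.$$
By Lemma 5(a), this is a well-defined continuous function on $Y$. Since $\theta$ is uniformly continuous and $\theta(c,c)=0$, we have $r_n=o(1)$ uniformly in $n$. We regard $r_n$ as $\mathbb R^m$-valued.

Lemma 5(b), applied in direction $j$, gives the cocycle identity in the $j$th index:
$$r_{(\dots,\,l+l',\,\dots)}=r_{(\dots,\,l,\,\dots)}+T^l\,r_{(\dots,\,l',\,\dots)}.$$
Hence $r_n=S_{n_1}\cdots S_{n_s}r_{(1,\dots,1)}$. Lemma 6(a) gives $r_{(1,\dots,1)}=\Delta^sf$ for a continuous $f=o(1)$. By (4.1),
$$r_n(y)=\sum_\omega(-1)^{|\omega|}f(T^{n\cdot\omega}y).$$

Put $hx=(-f(\pi x))\cdot h_0x$. This homeomorphism commutes with $A$, covers $g$, and moves points by $o(1)$. By Lemma 5(a), $\theta(hc,c)=0$ for all $c=(T^{n\cdot\omega}x)_\omega$. By density, $(hc,c)$ is a cube for every $c\in Q^s(X)$.

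We check that $h$ is a translation. Let $(u,v)\in C^{s+1}$, split in any direction. Then $u$ and $v$ are cubes by Lemma 5(c), so $(hu,u)$ and $(v,hv)$ are cubes. Lemma 5(b) gives
$$\theta(hu,v)=\theta(u,v)=\theta(u,hv).$$
Now let $F$ be any facet of $\{0,1\}^k$. The map $h^F$ preserves $C^k$, since $g$ is a translation. On each $(s+1)$-dimensional face, it applies $h$ on no facet, one facet, or two opposite facets, so it leaves $\theta$ unchanged there. By Lemma 5(c), it preserves $Q^k(X)$. Thus $h\in H$.

*Step 2: $A$ is open in $\ker\Phi$.* An element $h\in\ker\Phi$ near the identity has the form $hx=f(\pi x)\cdot x$, with $f$ continuous and uniformly small. For every $s$-cube $c$ we have $\theta(hc,c)=0$. Taking $c=(T^{|\omega|}x)_\omega$ gives $\Delta^sf=0$ in $A$, and hence in $\mathbb R^m$. By Lemma 6(b), $f$ is constant, so $h\in A$.

*Step 3: conclusion.* The homomorphism $H/A\to G$ is continuous and open, with discrete kernel. It is therefore a local isomorphism, and $H/A$ is a Lie group. By (F3), so is $H$.

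The open subgroup $\Phi(H)$ of $G$ has open orbits on $Y$. Since $A\subset H$, the orbits of $H$ on $X$ are open, and hence also closed. They are $T$-invariant, so by minimality $H$ acts transitively.

Suppose that $h\in H$ is near the identity and fixes $x$. Then $\Phi(h)$ fixes $\pi x$, so it is the identity, because stabilizers in $G$ are discrete. By Step 2, $h\in A$, and by freeness $h$ is the identity. So the stabilizer $\Gamma$ of $x$ is discrete.

Thus $X\cong H/\Gamma$, where $T\in H$ and $H$ is nilpotent of class at most $s$. ∎

Propositions 9 and 10 prove (2)⇒(3).

## 7. The converse

It remains to prove (3)⇒(1). The argument is the standard one; compare [GT, Appendix E]. Property (1) passes to inverse limits, so let $X=G/\Gamma$ be an $s$-step nilsystem. Put $G_0=G_1=G$ and $G_{j+1}=[G,G_j]$ for $j\ge1$. Let $e\in X^{[s+1]}$ be the constant configuration at the coset $\Gamma$.

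List the subsets $I_1,\dots,I_N$ of $\{1,\dots,s+1\}$ in order of nondecreasing size, and write $F_i=F_{I_i}$. Let $P_i\le G^{[s+1]}$ be generated by the elements $g^{F_j}$ with $j\ge i$ and $g\in G_{|I_j|}$, and let $P_{N+1}$ be trivial. We have
$$[g^{F_I},h^{F_J}]=[g,h]^{F_{I\cup J}},\qquad[G_{|I|},G_{|J|}]\subset G_{|I\cup J|},$$
so each $P_i$ is normal in $P_1$. Hence every element of $P_i$ has the form $g^{F_i}p$, with $g\in G_{|I_i|}$ and $p\in P_{i+1}$.

By (F4), $G_{|I_i|}=K_i(\Gamma\cap G_{|I_i|})$ for a compact set $K_i$. For $\gamma\in\Gamma\cap G_{|I_i|}$, the element $\gamma^{F_i}$ fixes $e$ and normalizes $P_{i+1}$. Therefore
$$P_ie=K_i^{F_i}P_{i+1}e.$$
By downward induction, $P_1e$ is compact. It contains every configuration $(T^{n\cdot\omega}x)_\omega$, so it contains $Q^{s+1}(X)$.

Suppose that two cubes $pe$ and $p'e$, with $p,p'\in P_1$, agree away from the vertex $(1,\dots,1)$. Write
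$$p^{-1}p'=g_1^{F_1}\cdots g_N^{F_N},\qquad g_i\in G_{|I_i|}.$$
The coordinate at the vertex with support $I_i$ is a product of some earlier $g_j$, followed by $g_i$. For $i<N$ this coordinate lies in $\Gamma$, so by induction $g_i\in\Gamma$. Finally, $g_N\in G_{s+1}=\{1\}$. Hence $pe=p'e$.

By symmetry, the same holds for any other omitted vertex. This proves (1) and completes the proof of Theorem 1. ∎
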